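# Multi-quadratic quad equations: the general solution of the factorised-discriminant hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkinson and Nieszporski obtained eight integrable quad equations of degree two in each variable by requiring that the discriminants factorise over the edges, and by making three further assumptions. We solve the factorisation problem without those assumptions. If the equation is irreducible and no edge factor is a perfect square, then it states that a line in $\mathbb P^3$ touches a fixed quadric. Two classes result. The first contains the known list and two asymmetric models, and we give one short proof of multidimensional consistency for the whole class. The second contains the Gram and Cayley–Menger determinants. We also show that the hypothesis does not imply integrability. Among autonomous equations of type Q there is a finite, non-empty set of exceptions, and these have exponential degree growth.

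## 1. Introduction

A quad equation is a polynomial relation
$$
Q(u,\tilde u,\hat u,\hat{\tilde u})=0 \tag{1}
$$
for a function $u:\mathbb Z^2\to\mathbb P^1$, where tilde and hat denote unit shifts in $n$ and $m$. Multidimensionally consistent equations of degree one in each variable were classified by Adler, Bobenko and Suris (ABS) [3, 4]. Our subject is the multi-quadratic case, in which each degree is two.

The evolution is then two-valued. Atkinson [2] observed that it becomes rational, once edge variables are added, if the discriminants of $Q$ factorise suitably. Atkinson and Nieszporski [1] made this a hypothesis and added three assumptions:

- $Q$ has the Kleinian symmetry;
- the edge factors are symmetric and belong to the same one of eight prescribed families;
- the remaining factor is $(\tilde u-\hat u)^2$.

Computer algebra then produced the list Q4\*, …, H2\*, whose members proved to be consistent. The unrestricted classification was left open, as was the question whether the hypothesis alone forces integrability.

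Later work has mainly concerned the listed equations. Atkinson [6] connected Q4\* with the Yang–Baxter map $F_I$, which comes from a pencil of conics [5]. Kassotakis and Nieszporski [7] derived degenerate relatives of the list from edge systems. Kolesnikov [8] identified five of its members with superposition principles for KdV-type equations. A related discriminant problem in three variables was solved by Dragović and Kukić [9]. As far as we know, the two problems from [1] have remained open.

Our main result, Proposition 1, is the general solution of the hypothesis. It uses none of the three assumptions, and opposite edges need not carry the same factor. We keep only irreducibility and the exclusion, already made in [1], of edge factors that are perfect squares. Proposition 3 then answers the integrability question in the negative, and gives an exact criterion for equations of type Q.

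Section 2 states the hypothesis. The classification is given in Section 3 and proved in Section 4. Sections 5 and 6 treat the single-valued systems and their consistency, and Section 7 treats integrability. No computer algebra is used.

## 2. The factorised-discriminant hypothesis

Number the vertices cyclically, $(x_1,x_2,x_3,x_4)=(u,\tilde u,\hat{\tilde u},\hat u)$. We regard polynomials as forms of their nominal degree on products of projective lines, so a drop in degree counts as a factor vanishing at infinity. Let $\Delta_i$ denote the discriminant with respect to $x_i$. The hypothesis is
$$
\begin{aligned}
\Delta_4Q&=H_{12}H_{23}\,g_4^2, &\qquad \Delta_3Q&=H_{41}H_{12}\,g_3^2,\\
\Delta_2Q&=H_{34}H_{41}\,g_2^2, &\qquad \Delta_1Q&=H_{23}H_{34}\,g_1^2.
\end{aligned}\tag{2}
$$
Here $H_{ij}(x_i,x_j)$ is biquadratic, $g_2,g_4$ are bilinear in $x_1,x_3$, and $g_1,g_3$ are bilinear in $x_2,x_4$.

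We call $Q$ *admissible* if it is irreducible and satisfies (2) with no $H_{ij}$ a perfect square. It is *autonomous* if also $H_{12}(a,b)\propto H_{34}(b,a)$ and $H_{23}(a,b)\propto H_{41}(b,a)$, which is the setting of [1]. Following [4], it is of *type Q* if no $H_{ij}$ has a factor depending on a single variable.

Attach to each edge $e$ a variable with $\sigma_e^2=H_e$. On $Q=0$ we have $\Delta_iQ=(\partial_iQ)^2$, so the product of two edge variables is, up to sign, a rational function of the vertex variables. A *reformulation* is a compatible choice of these signs on every quad, and we allow the choice to vary from quad to quad. Two reformulations differ by reversing some of the $\sigma_e$ within individual quads.

## 3. The admissible equations

**Proposition 1.** *Let $Q$ be admissible. After separate Möbius changes of the four variables,*
$$
\begin{gathered}
Q=B(z,z')^2-B(z,z)\,B(z',z'),\\
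z=(1,\ x_1,\ x_2,\ \epsilon x_1x_2),\qquad z'=(\epsilon x_3x_4,\ x_4,\ x_3,\ 1),
\end{gathered}\tag{3}
$$
*where $\epsilon\in\{0,1\}$ and $B$ is a non-degenerate symmetric bilinear form on $\mathbb C^4$. Up to constant factors,*
$$
\begin{gathered}
H_{12}=B(z,z),\quad H_{34}=B(z',z'),\quad H_{23}=B^*(\pi,\pi),\quad H_{41}=B^*(\pi',\pi'),\\
g_2=g_4=1-\epsilon x_1x_3,\qquad g_1=g_3=1-\epsilon x_2x_4,
\end{gathered}\tag{4}
$$
*where $B^*$ is the adjugate of $B$, $\pi=(-x_2,\epsilon x_2x_3,1,-x_3)$ and $\pi'=(-x_1,1,\epsilon x_1x_4,-x_4)$.*

*Conversely, every polynomial (3) satisfies (2). It is admissible exactly when the biquadratics (4) have no repeated factors.*

Thus $Q=0$ says that the line through $z$ and $z'$ touches the quadric $B=0$. We describe the two classes before giving the proof.

### 3.1 The class $\epsilon=1$

Put $(x,y,x',y')=(x_1,x_2,1/x_3,1/x_4)$, and treat these variables as vectors in $\mathbb C^2$ with determinant $[\cdot,\cdot]$. Give $W=\mathbb C^2\otimes\mathbb C^2$ the symmetric form $\langle a\otimes b,c\otimes d\rangle=[a,c][b,d]$. The edges of the quad carry the null vectors
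$$
z_1=x\otimes y,\qquad z_1'=x'\otimes y',\qquad z_2=x\otimes y',\qquad z_2'=x'\otimes y.
$$
Their only non-zero products are $\langle z_1,z_1'\rangle=-\langle z_2,z_2'\rangle=D:=[x,x'][y,y']$. Writing $B=\langle\cdot,\mathsf B\,\cdot\rangle$ with $\mathsf B$ self-adjoint, we obtain
$$
Q=\langle z_1,\mathsf Bz_1'\rangle^2-\langle z_1,\mathsf Bz_1\rangle\langle z_1',\mathsf Bz_1'\rangle. \tag{5}
$$
The biquadratic is $\langle z,\mathsf Bz\rangle$ on the edges $z_1,z_1'$, and $\langle z,\mathsf B^{-1}z\rangle$ on the edges $z_2,z_2'$.

Let $r(x)$ be the determinant of $B$ on the plane $\Pi_x=x\otimes\mathbb C^2$, and define $r'(y)$ in the same way. These quartics are the discriminants of the first biquadratic. Since $\Pi_x=\Pi_x^\perp$, they are unchanged when a scalar is added to $\mathsf B$. By Jacobi's identity for complementary minors, they change only by a constant factor when $\mathsf B$ is inverted. All Möbius functions of $\mathsf B$ therefore have the same quartics, and (5) is admissible exactly when neither quartic vanishes identically.

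The orthogonal group of $W$ is generated by Möbius maps of $x$ and $y$ together with their interchange, which is a reflection of the quad. Similar self-adjoint operators are orthogonally similar [10]. Hence the Jordan form of $\mathsf B$ determines (5) up to these transformations. The classical description of pencils of quadrics [11] gives ten Segre symbols for which the curve $\langle z,z\rangle=\langle z,\mathsf Bz\rangle=0$ is reduced. The equations of [1] are placed in the table by inspecting their biquadratics.

| Segre symbol of $\mathsf B$ | Curve $H_{12}=0$ | Equations of [1] |
|---|---|---|
| [1111] | smooth | Q4\* |
| [211] | nodal | Q3\*, $\delta=1$ |
| [31] | cuspidal | Q2\* |
| [(11)11] | two conics meeting twice | Q3\*, $\delta=0$; A2\* |
| [(21)1] | two tangent conics | Q1\*; A1\* |
| [2(11)] | conic and two lines forming a triangle | H3\*, $\delta=1$ |
| [(31)] | conic and two lines through one point | H2\* |
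| [(11)(11)] | four lines | H3\*, $\delta=0$ |
| [22] | twisted cubic and chord | none |
| [4] | twisted cubic and tangent | none |

The first five rows are those of type Q. In affine coordinates the last two rows are represented by
$$
\big[1+yy'+xy'+x'y+c(x-x')(y-y')\big]^2=(1+y^2+2xy)(1+y'^2+2x'y'),\quad c\ne0,1, \tag{6}
$$
$$
\big[x+x'+yy'+c(x-x')(y-y')\big]^2=(2x+y^2)(2x'+y'^2),\quad c\neq 0. \tag{7}
$$
Like the asymmetric equations of [4], these treat the two diagonals differently, and they are imposed in a chessboard pattern.

### 3.2 The class $\epsilon=0$

Write $z=f+x_1e_1+x_2e_2$ and $z'=f'+x_4e_1+x_3e_2$. Affine changes of the variables allow us to rescale the four basis vectors, and to add combinations of $e_1,e_2$ to $f$ and $f'$. Let $E$ and $F$ be the Gram matrices of $e_1,e_2$ and of $f,f'$. Equation (4) of [7] is an example with $E=0$.

For type Q the diagonal entries of $E$ must be non-zero. This leaves two cases.

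If $E$ is invertible, make $f,f'$ orthogonal to $e_1,e_2$. Then $-Q=\det(F+XEX^T)$, where $X$ has rows $(x_1,x_2)$ and $(x_4,x_3)$. By the Schur complement formula, $Q$ is proportional to the symmetric determinant with diagonal blocks $-E^{-1},F$ and off-diagonal block $X$. The biquadratics are its principal $3\times3$ minors, so type Q requires all its diagonal entries to be non-zero. Scaling them to one gives
$$
\begin{vmatrix}1&p&x_1&x_4\\ p&1&x_2&x_3\\ x_1&x_2&1&q\\ x_4&x_3&q&1\end{vmatrix}=0,\qquad p^2,q^2\ne1. \tag{8}
$$

If $E$ has rank one, scale it to the form $(x_1-x_2)^2$. The coefficients of $x_4^2$ and $x_1^2$ in $H_{41}$ are proportional to $B(f,e_1+e_2)^2$ and $B(f',e_1+e_2)^2$, so these are non-zero. We may therefore arrange $B(f,e_i)=B(f',e_i)=-1$ and $B(f,f)=B(f',f')=1$. With $\tau_q(a,b)=(a-b)^2-2q(a+b)+q^2$, the equation becomes
$$
\big[(x_1-x_2)(x_4-x_3)-x_1-x_2-x_3-x_4+1+2q\big]^2=\tau_1(x_1,x_2)\,\tau_1(x_3,x_4),\qquad q\ne0. \tag{9}
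$$
The other two edges carry $\tau_q$. This is the Cayley–Menger relation between the six squared distances $1,q,x_1,\dots,x_4$ of four coplanar points.

## 4. Obtaining the normal form

We now prove Proposition 1. We write $\Gamma$ for Gram determinants with respect to $B$, and a star for the adjugate of a matrix.

### 4.1 Sufficiency

The polynomial (3) is $-\Gamma(z,z')$. Suppose that $z'$ is affine in a variable $t$ and that $z$ does not depend on $t$. Projecting orthogonally to $z$ shows, in any dimension, that
$$
\Delta_t\Gamma(z,z')=-4B(z,z)\,\Gamma(z,z',\partial_tz'). \tag{10}
$$
In $\mathbb C^4$ the last factor is the value of $B^*$ on the covector $z\wedge z'\wedge\partial_tz'$. For $t=x_4$ this covector is $\pm(1-\epsilon x_1x_3)\pi$. The other three variables are treated in the same way, which gives (2) and (4).

Suppose that the biquadratics have no repeated factors. Each then has distinct roots in either variable for generic values of the other. No $\Delta_iQ$ is a square, so in a factorisation $Q=Q'Q''$ each variable occurs in only one factor. If $x_1$ occurred in $Q'$ and $x_4$ in $Q''$, all roots of $\Delta_4Q=Q'^2\Delta_4Q''$ in $x_1$ would have even multiplicity, contrary to (2). Adjacent variables thus occur in the same factor, and $Q$ is irreducible.

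### 4.2 A conic attached to an edge

From now on $Q$ is admissible. We use freely the invariance of (2) under the symmetries of the square.

First, *no $H_{ij}$ has a repeated factor*. Otherwise, since it is not a square, we may assume that $H_{23}=h(x_2)\ell(x_3)^2$ with $h$ not a square. The function field of $Q=0$ is $\mathbb C(x_1,x_2,x_4)(\sqrt{H_{41}H_{12}})$. In it $\Delta_4Q$, and hence $H_{12}h$, is a square. So either $H_{12}h$ or $H_{41}h$ is a square in $\mathbb C(x_1,x_2,x_4)$. The first alternative makes $Q$ reducible. The second is impossible because $H_{41}$ does not involve $x_2$.

Treat the variables as vectors and write $g_4=[\xi,x_3]$ and $g_3=[\eta,x_4]$, with $\xi$ linear in $x_1$ and $\eta$ linear in $x_2$. Regard $Q=0$ as a curve in $(x_3,x_4)$ over $\mathbb F=\mathbb C(x_1,x_2)$. By irreducibility it is a finite double cover of the $x_3$-line. It therefore has one singular point over each multiple root of $\Delta_4Q$, and no others. The only multiple root is $\xi$. The same argument applies to $x_4$, so *the curve has exactly one singular point, namely $(\xi,\eta)$.*

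Choose $\bar\xi,\bar\eta$ with $[\xi,\bar\xi]=[\eta,\bar\eta]=1$, and put $x_3=s\xi+\bar\xi$ and $x_4=t\eta+\bar\eta$. The singular point is now $s=t=\infty$, so $Q$ is a conic:
$$
Q=v^TCv,\qquad v=(1,s,t).
$$
Define $K=-4C^*/H_{12}$, with indices $0,1,2$, and put $l=(s,-1,0)$ and $l'=(t,0,-1)$. The discriminants of the conic in $t$ and $s$ are $-4\,l^TC^*l$ and $-4\,l'^TC^*l'$. Hence
$$
l^TKl=H_{23},\qquad l'^TKl'=H_{41}. \tag{11}
$$
We draw three consequences. Two of them use the fact that the adjugate of a $3\times3$ matrix never has rank two.

(i) The leading coefficients in (11) give $H_{23}(x_2,\xi)=H_{41}(\eta,x_1)$. If $g_4$ is irreducible, the left side has no repeated factor. If $g_3$ is reducible, the right side has one. By symmetry, the $g_i$ are either all irreducible or all reducible.

(ii) Since $H_{23}$ has distinct roots, $K$ has rank at least two, and hence rank three. So $K^*=RC$ with $0\ne R\in\mathbb F$. Because $l\times l'=v$, it follows that
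$$
RQ=H_{23}H_{41}-P^2,\qquad P=l^TKl'. \tag{12}
$$

(iii) The matrix $K$ is regular wherever $\xi,\bar\xi,\eta,\bar\eta$ are. Indeed, by (11) all entries of $C^*$ other than $C^*_{12}=C^*_{21}$ vanish on $H_{12}=0$. This entry vanishes there too, since otherwise the rank would be two. As $H_{12}$ has no repeated factor, it divides $C^*$.

### 4.3 Irreducible diagonal factors

Möbius changes give $\xi=x_1$ and $\eta=x_2$. Let $z=x_1\otimes x_2$. In the basis $\bar\xi\otimes\bar\eta,\ \xi\otimes\bar\eta,\ \bar\xi\otimes\eta$ of $W/\mathbb Cz$, the vector $x_3\otimes x_4$ has coordinates $v$. The dual space is $z^\perp$, and in it $l=x_3\otimes x_2$ and $l'=x_1\otimes x_4$.

A different choice of $\bar\xi,\bar\eta$ changes the basis unimodularly, so $K$ defines a quadratic form $K_z$ on $z^\perp$. Under rescaling of $z$, both the form $C^*$ and $H_{12}$ have degree two. Hence $K_z$ depends only on the point of $\mathbb P^1\times\mathbb P^1$, and by (iii) it is regular everywhere.

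By (i), $H_{23}(y,x)=H_{41}(y,x)$. Choose a quadratic form $B$ on $W$ that takes this value at $x\otimes y$. By (11), $K_z-B$ vanishes on both null planes in $z^\perp$. It therefore equals $c(z)\langle\cdot,\cdot\rangle$ on $z^\perp$. The function $c$ is regular on $\mathbb P^1\times\mathbb P^1$, so it is constant and can be absorbed into $B$.

The right side of (12) is now $\Gamma(x_3\otimes x_2,\,x_1\otimes x_4)$, a form of the same degree as $Q$. Since $Q$ is irreducible, $R$ is constant. This is (5) with the vertex labels rotated.

### 4.4 Reducible diagonal factors

Möbius changes give $g_3=g_4=1$ in affine coordinates, with $s=x_3$ and $t=x_4$. By (iii) the entries of $K$ are polynomials. So is $R$, because the entries of $C$ are coprime. Now $R$ divides $K^*_{22}$ and $K^*_{11}$. By (11) these are non-zero polynomials in $x_2$ alone and in $x_1$ alone respectively. Hence $R$ is constant.

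By (12), the polynomial
$$
P=K_{00}x_3x_4-K_{01}x_4-K_{02}x_3+K_{12}
$$
has degree at most one in each variable. By (11), $K_{00}$ is constant, $K_{01}$ and $K_{11}$ depend only on $x_2$, and $K_{02}$ and $K_{22}$ depend only on $x_1$. The fifteen coefficients that remain define a symmetric form $B$ on a space with basis $e,e_1,e_2,f,f'$, such that
$$
\begin{gathered}
H_{23}=B(w,w),\qquad P=B(w,w'),\qquad H_{41}=B(w',w'),\\
w=f+x_2e_2+x_3e,\qquad w'=f'+x_1e_1+x_4e .
\end{gathered}
$$

In particular $Q\propto\Gamma(w,w')$ has total degree two in $(x_2,x_3)$. As a curve in these variables it is singular at $(\infty,\infty)$. By uniqueness of the singular point, $g_2$ has the same factor in $x_3$ as $g_4$. The symmetric versions of this statement give $g_2\propto g_4$ and $g_1\propto g_3$, so all four are constant.

Put $b=f+x_3e$. By (2) and (10), $H_{34}\propto\Gamma(w',e_2,b)$, so this determinant is independent of $x_1$. For generic $x_3$ the plane spanned by $e_2$ and $b$ is non-degenerate, because $H_{23}$ has distinct roots in $x_2$. Let
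$$
e_1^\perp=e_1-\alpha e_2-\beta b
$$
be the component of $e_1$ orthogonal to this plane. Independence of $x_1$ says that $e_1^\perp$ is orthogonal to $e_1$, and to $f'+x_4e$ for every $x_4$. It thus lies in the radical of $B$.

The radical is one-dimensional, since otherwise $H_{34}$ would be the square of a $3\times3$ determinant. So $e_1^\perp$ does not depend on $x_3$, which forces $\beta=0$. Also $\alpha\neq0$, since otherwise $H_{41}$ would have a double factor at $x_1=\infty$. Passing to the quotient by the radical and rescaling $x_1$, we may set $e_1=e_2$. This is (3) with $\epsilon=0$ and the labels rotated.

In both cases the rotation is immaterial, because (2) is invariant under it. Comparison with Section 4.1 gives (4). Finally, if $B$ were degenerate, then $B^*$ would have rank at most one and two of the biquadratics would be squares. This proves Proposition 1. ∎

## 5. The single-valued system

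The whole class $\epsilon=1$ admits one reformulation. Fix a self-adjoint operator $\mathsf A$ with one of the ten Segre symbols. For distinct $p,q$ outside its spectrum put
$$
\mathsf B=(\mathsf A-q)(\mathsf A-p)^{-1},\qquad h_p(z)=\langle z,(\mathsf A-p)^*z\rangle, \tag{13}
$$
and denote (5) by $Q_{p,q}$. Up to scale, every admissible $\mathsf B$ arises in this way. With $k=(p-q)/\det(\mathsf A-p)$, every null vector satisfies
$$
\langle z,\mathsf Bz\rangle=k\,h_p(z),\qquad \langle z,\mathsf B^*z\rangle=-k\,h_q(z).
$$
Assign the parameter $p_e=p$ to the edges $z_1,z_1'$ and $p_e=q$ to the edges $z_2,z_2'$, and impose $\sigma_e^2=h_{p_e}(z_e)$. The single-valued system states that there is a vector $\omega\in W$ with
$$
\langle\omega,z_e\rangle=\sigma_e,\qquad \langle\omega,\mathsf Az_e\rangle=(p+q-p_e)\,\sigma_e\qquad\text{on all four edges.} \tag{14}
$$

To derive (14), take a generic solution of $Q_{p,q}=0$. Choose the sign of $\sigma_1'$ so that $B(z_1,z_1')=-k\sigma_1\sigma_1'$. Then $w=\sigma_1'z_1+\sigma_1z_1'$ is the point of tangency, so $\mathsf Bw$ is orthogonal to $z_1$ and $z_1'$. Define $\sigma_2,\sigma_2'$ by $\mathsf Bw=\sigma_2'z_2+\sigma_2z_2'$. Evaluating one Gram determinant in two ways gives
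$$
kD^2\sigma_2^2=k\,B(w,z_2)^2=-\Gamma(z_1,z_1',z_2)=-D^2\langle z_2,\mathsf B^*z_2\rangle .
$$
Thus $\sigma_2^2=h_q(z_2)$, and likewise $\sigma_2'^2=h_q(z_2')$. The vector
$$
\omega=(w-\mathsf Bw)/D=(q-p)(\mathsf A-p)^{-1}w/D
$$
then satisfies (14).

To solve (14) from the corner $x$, define a vector $\Phi_x(\omega)\in\mathbb C^2$, affine in an indeterminate $\lambda$, by
$$
[\Phi_x(\omega),a]=\langle(\mathsf A-\lambda)\omega,\ x\otimes a\rangle\qquad\text{for all }a\in\mathbb C^2.
$$
The linear map $\Phi_x$ is injective when $r(x)\ne0$, since then $\Pi_x+\mathsf A\Pi_x=W$. With $\zeta_1=y/\sigma_1$ and $\zeta_2=y'/\sigma_2$, the equations (14) on the two edges at $x$ read
$$
[\zeta_2,\zeta_1]\,\Phi_x(\omega)=\eta_1-\eta_2,\qquad \eta_e:=(\lambda-p_e)\,\zeta_e. \tag{15}
$$
This determines $\omega$. Next, $x'$ is the zero of the linear form $\langle(\mathsf A-q)\omega,\ \cdot\otimes y'\rangle$, which is non-zero because its value at $x$ is $(p-q)\sigma_2$. Finally $\sigma_1'$ and $\sigma_2'$ are read from (14). The same holds at every corner, so the data at any two corners are birationally related.

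## 6. Multidimensional consistency

Colour the vertices of $\mathbb Z^d$ alternately, and place the two colours in the two tensor factors of $W$.

**Proposition 2.** *For each $\mathsf A$ as in Section 5, the system (14) is consistent around a cube whose three directions carry distinct parameters. In particular, the equations (6) and (7) belong to multidimensionally consistent families.*

*Proof.* Take generic data on the three edges at a vertex $o$. By (15), the vectors of three faces meeting at a vertex correspond to multiples of $\eta_1-\eta_2$, $\eta_2-\eta_3$ and $\eta_3-\eta_1$, so they span a plane. Let $\Lambda\subset W$ be this plane for the three faces at $o$.

At the neighbour of $o$ in direction 1, two of these faces meet the far face in directions 2, 3. The vector of that far face therefore lies in $\Lambda$. The same is true of the other two far faces.

Now consider the vertex opposite $o$ in the face with directions 1, 2. Its edges in those two directions are known, and we reuse $\eta_1,\eta_2$ for them. Two far faces supply candidates $\eta_3$ and $\eta_3^\circ$ for its third edge. The image of $\Lambda$ contains $\eta_1-\eta_2$, $\eta_2-\eta_3$ and $\eta_1-\eta_3^\circ$. The first two are independent, even at $\lambda=p_3$, because $\zeta_1$ and $\zeta_2$ are. Hence
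$$
\eta_3-\eta_3^\circ=\alpha(\eta_1-\eta_2)+\beta(\eta_2-\eta_3)
$$
with $\alpha,\beta$ independent of $\lambda$. Setting $\lambda=p_3$ gives $\alpha=\beta=0$. So the two faces give the same last vertex and the same edge variable. By symmetry all three far faces agree. ∎

## 7. Integrability of the autonomous equations

Proposition 1 uses a different Möbius map at each vertex of a quad, and these maps need not fit together across the lattice. For $\epsilon=1$, define Möbius maps $\mu,\nu$ by writing the zero sets of the diagonal factors as
$$
u=\mu(\hat{\tilde u}),\qquad \tilde u=\nu(\hat u).
$$
The equation is then (5) with $(x,y,x',y')=(u,\tilde u,\mu\hat{\tilde u},\nu\hat u)$. In [1] both maps are assumed to be the identity.

We use exponential degree growth as the criterion of non-integrability [12]. Prescribe vertex and edge data on the coordinate axes up to distance $N$. The normalised space of such data is a $4^N$-sheeted cover of $(\mathbb P^1)^{2N+1}$. Define the degree of a divisor on it as $4^{-N}$ times the sum of the partial degrees of its push-forward. Let $d_{n,m}$ be the degree of a fibre of $u(n,m)$. This number is independent of $N\ge n,m$, and it equals one on the axes.

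**Proposition 3.** *Let $Q$ be admissible, autonomous and of type Q.*

(a) *If $\epsilon=0$, then after a Möbius change of $u$, and possibly multiplication by $(-1)^{nm}$, the equation is (8) or (9). It has a reformulation with general solution $u=a_n\cdot b_m$ or $u=(a_n-b_m)^2$ respectively.*

(b) *If $\epsilon=1$ and $\mu\nu=\nu\mu$, then Möbius maps depending on $n,m$ take the equation to the consistent form $Q_{p_n,q_m}=0$. It has a reformulation with $d_{n,m}\le1+2nm$, with equality for smooth biquadratics.*

(c) *If $\epsilon=1$ and $\mu\nu\ne\nu\mu$, then every reformulation has $d_{n,n}\ge(1+\sqrt2)^n$. Such equations exist. They have smooth biquadratics, and up to a Möbius change of $u$ there are finitely many.*

### 7.1 A non-integrable example

Let $c=e^{i\pi/4}$ and $H(x,y)=1+x^2y^2+i(x^2+y^2)$, and take
$$
B(z_1,z_1')=1+xyx'y'+i(xx'+yy')+c(x-x')(y-y').
$$
The eigenvalues of $\mathsf B$ are $c\pm1$ and $c\pm i$. The biquadratic of $\mathsf B$ is $H$, and that of $\mathsf B^{-1}$ is proportional to $(1-x^2)(1-y^2)-2\sqrt2\,xy$. With $\mu(x)=ix$ and $\nu(x)=i/x$, equation (5) becomes
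$$
\big[\hat u-\tilde u-u\hat{\tilde u}(\tilde u+\hat u)+c(u-i\hat{\tilde u})(\tilde u\hat u-i)\big]^2+i\,H(u,\tilde u)\,H(\hat u,\hat{\tilde u})=0. \tag{16}
$$
Both horizontal edges carry $H$. The vertical edges carry $(1-u^2)(1+\hat u^2)-2\sqrt2\,i\,u\hat u$ and its shift. So (16) satisfies the hypothesis exactly as it is posed in [1]. However, $\mu\nu(x)=-1/x$ while $\nu\mu(x)=1/x$.

### 7.2 The solvable case

We prove (a). In all our normal forms, the two biquadratics at a vertex have proportional discriminants. Autonomy therefore forces the four vertex quartics to coincide as polynomials in the lattice variable. After one common Möbius change, the maps that bring $Q$ to (8) or (9) preserve this quartic, which is $x^2-1$ or $x$ respectively.

For (9) these maps are scalings, and comparison of opposite edges shows that they are equal. For (8) they are sign changes, and an even number of them can be absorbed into $p$ and $q$. If the number is odd, autonomy requires $p=q=0$, and the factor $(-1)^{nm}$ removes the remaining sign.

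Equation (8) is solved by $u=a_n\cdot b_m$, where $a_n,b_m$ are unit vectors in $\mathbb C^3$ with $a_n\cdot a_{n+1}=p$ and $b_m\cdot b_{m+1}=q$. Equation (9) is solved by $u=(a_n-b_m)^2$, where $a_n,b_m\in\mathbb C^2$ satisfy $(a_{n+1}-a_n)^2=1$ and $(b_{m+1}-b_m)^2=q$. The edge variables are oriented volumes and areas respectively. Generic data on the axes determine each successive $a_n$ and $b_m$ up to a reflection, which is fixed by the sign of the edge variable. This proves (a).

### 7.3 The commutator

Suppose that $\mu$ and $\nu$ commute. Then there are Möbius maps $G_{n,m}$ with
$$
G_{n+1,m+1}=G_{n,m}\,\mu,\qquad G_{n,m+1}=G_{n+1,m}\,\nu.
$$
In the variables $G_{n,m}(u)$, coloured as in Section 6, each quad carries (5) for some operator $\mathsf B_{n,m}$.

Neighbouring quads share a biquadratic. So $\mathsf B_{n,m+1}$ is an affine function of $\mathsf B_{n,m}$, and $\mathsf B_{n+1,m}^{-1}$ is an affine function of $\mathsf B_{n,m}^{-1}$. All these operators thus have the form (13), up to scale, with $\mathsf A$ a generic Möbius function of $\mathsf B_{0,0}$. For type Q the minimal polynomial of $\mathsf A$ has degree at least three, so the curve $h_p=0$ determines $p$. Hence $p$ depends only on $n$, and $q$ only on $m$. This is the first assertion of (b).

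For arbitrary $\mu,\nu$, represented by matrices of determinant one, consider the orthogonal maps
$$
\phi(x\otimes y)=\mu y\otimes\nu x,\qquad \psi(x\otimes y)=\mu\nu^{-1}y\otimes x.
$$
Autonomy says that $\phi^{-1}\mathsf B\phi$ is affine in $\mathsf B$, and that $\psi^{-1}\mathsf B^{-1}\psi$ is affine in $\mathsf B^{-1}$. Both maps therefore permute the eigenlines of the simple eigenvalues of $\mathsf B$, and these lines are non-null. The commutator is
$$
(\psi\phi)^{-1}\phi\psi=1\otimes\mu^{-1}\nu\mu\nu^{-1}.
$$
A non-null vector of $W$ is an invertible $2\times2$ matrix. So the commutator fixes a non-null line only if $\mu$ and $\nu$ commute as Möbius maps.

In case (c) the commutator thus moves all these eigenlines. In rows two to five of the table there are one or two simple eigenvalues, so the two permutations would commute. Only the symbol [1111] remains.

The permutations of the four eigenvalues are then induced by non-commuting Möbius maps, one fixing $\infty$ and the other fixing $0$. The eigenvalues must be harmonic or equianharmonic, since otherwise their stabiliser is abelian. Moreover $0$ and $\infty$ are fixed points of non-trivial elements of this finite stabiliser. This leaves finitely many $\mathsf B$ up to scale and orthogonal similarity. The Möbius maps at the four vertices must match the four roots of the vertex quartics, so there are finitely many choices modulo a common map. This proves the finiteness in (c).

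### 7.4 Counting degrees

It remains to prove the degree estimates. We count preimages of special values, an idea developed by Halburd [13] and applied to lattices by Mase [14].

Assume first that the biquadratics are smooth, so that $r$ and $r'$ have four simple roots each. In any reformulation, each quad carries (14) in its own coordinates and with its own signs. Restricting (5) to $x'=x$ and to $y'=y$ shows that in affine coordinates
$$
Q=\alpha\,r'(y)\,(x-x')^2+\beta\,(x-x')(y-y')+\gamma\,r(x)\,(y-y')^2, \tag{17}
$$
where $\alpha,\gamma$ are non-zero constants and $\beta$ is a polynomial.

*Step 1: no divisor is contracted.* For a monotone lattice path from $(0,N)$ to $(N,0)$, the normalised space of data on the path is finite over $(\mathbb P^1)^{2N+1}$. Replacing a corner $y,x,y'$ by $y,x',y'$ is a birational map between two such spaces.

Suppose that this map contracts a prime divisor. On that divisor the $2N$ shared vertex variables have transcendence degree $2N-1$, with $x'$ algebraic over them and $x$ transcendental. So $Q$ vanishes identically in $x$, while the pair $(y,y')$ is not constant.

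If $y=y'$, then (17) gives $r'(y)=0$, a contradiction. Otherwise every line through $z_1'$ in the plane $z_2'^{\perp}$ touches the smooth quadric $B=0$. That plane is then the tangent plane at $z_1'$, so $\mathsf Bz_1'\propto z_2'$. It follows that $x'$ is a root of $r$, that $y'$ is the corresponding double root of the biquadratic, and that $y$ is determined. This is again a contradiction.

The same argument applies to the inverse map. Hence all paths have the same prime divisors. On any one of them, the vertex variables of a path satisfy exactly one algebraic relation.

*Step 2: a formula for the second difference.* Let $x$ be the lower left vertex of the quad at $(n,m)$. For a root $\rho$ of $r$, let $M_\rho$ be the sum of the prime divisors on which $x=x'=\rho$.

On a prime divisor where $y=y'$, the variables $x$ and $y$ are independent. By (17), $x-x'$ and $y-y'$ vanish there to the same order. On any other prime divisor where $x=x'$, (17) gives $r(x)=0$. The cover is unbranched along $x=\rho$, so $r(x)$ vanishes simply, and by (17) so does $x-x'$. Therefore
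$$
\{x=x'\}=\{y=y'\}+\sum_\rho M_\rho .
$$
The degree of $\{x=x'\}$ is the sum of the degrees of $x$ and $x'$, and similarly for $\{y=y'\}$. Hence
$$
S_{n,m}:=d_{n+1,m+1}+d_{n,m}-d_{n+1,m}-d_{n,m+1}=\sum_\rho\deg M_\rho\ \ge 0. \tag{18}
$$

*Step 3: signs at a vertex.* Fix an interior vertex, and call it $x$ in each of its four quads. For a root $\rho$ there are vectors $a\neq0$ and $b$ with $\mathsf A(\rho\otimes a)=\rho\otimes b$. They are independent, because $\mathsf A$ has no null eigenvector.

The vector $\rho\otimes(b-pa)$ lies in the kernel of $h_p$ on $\Pi_\rho$. Since $h_p$ has degree at most two in $p$ on null vectors, we may scale $a,b$ so that
$$
h_p(\rho\otimes y)=[y,b-pa]^2\qquad\text{for all }p. \tag{19}
$$
On a prime divisor where $x=\rho$, the four neighbouring variables are non-constant. Each quad thus assigns to each of its two edges at $x$ a sign
$$
\theta_e=[\zeta_e,\ b-p_ea]=\pm1.
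$$

If $x'\ne\rho$ on the divisor, then $y\ne y'$ by (17), so $\omega$ is finite. By (15), the identity $\langle\omega,\mathsf A(\rho\otimes a)\rangle=\langle\omega,\rho\otimes b\rangle$ then reads $\theta_1=\theta_2$. This always applies in the upper left and lower right quads, because there $x$ and $x'$ lie on a common path.

In the other two quads, $y$ and $y'$ are independent on the divisor. The two roots $x'$ of $Q$ are then distinct, and one of them is $\rho$ by (17). They are exchanged by reversing $\sigma_2$. So in these two quads $x'=\rho$ exactly when $\theta_1\theta_2=-1$.

Let $\Theta(\rho)$ be the product of all eight signs. The two signs on each edge have a constant ratio, so $\Theta(\rho)$ does not depend on the prime divisor. Write $M^-_\rho$ and $M^+_\rho$ for the divisors of Step 2 in the lower left and upper right quads. We have shown that
$$
\Theta(\rho)=1\ \Rightarrow\ M^+_\rho=M^-_\rho,\qquad\quad \Theta(\rho)=-1\ \Rightarrow\ M^+_\rho+M^-_\rho=\{x=\rho\}. \tag{20}
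$$

*Step 4: case (b).* Impose (14) on every quad, with the same $\mathsf A$. One pair $a,b$ then serves all four quads at a vertex, so $\Theta=1$ and $S_{n,m}=S_{n-1,m-1}$.

At a vertex on an axis, Step 3 shows that $M_\rho^+$ is the part of $\{x=\rho\}$ on which the two initial edges have opposite signs. Reversing one initial edge variable exchanges this part with its complement, so $\deg M_\rho^+=\tfrac12$. Hence $S_{n,m}=2$ everywhere, and $d_{n,m}=1+2nm$.

Any other $\mathsf A$ is a limit of self-adjoint operators with simple eigenvalues. The solution formulas of Section 5 remain regular in this limit at generic data, and degrees cannot increase under specialisation. This completes the proof of (b).

*Step 5: case (c).* Let $\kappa$ be a root of $r'$. The analogue of (19) is $h_p(x\otimes\kappa)=\ell_\kappa(x;p)^2$, with $\ell_\kappa$ linear in $x$ and affine in $p$. The biquadratic is smooth, so $h_p(\rho\otimes\kappa)\ne0$. The sign
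$$
s_\kappa(\rho)=[\kappa,b-pa]\big/\ell_\kappa(\rho;p)=\pm1
$$
is a rational function of $p$, and is therefore independent of $p$.

This sign is the value of $\theta_e$ at the point $x=\rho$ of the curve $y=\kappa$, $\sigma_e=\ell_\kappa$. Up to reversing $\sigma_e$, that curve is defined by the edge relation alone. So the product of the two signs $\theta_e$ on an edge equals the product of the $s_\kappa(\rho)$ for the two adjacent quads, up to a sign that does not depend on $\rho$.

Carry $\kappa$ around the four neighbours of $x$ by setting $y=y'$ in each quad. It returns as a root $\kappa'$, its image under a commutator of $\mu$ and $\nu$. The signs cancel in pairs in three of the quads, leaving
$$
\Theta(\rho)=\pm\,s_\kappa(\rho)\,s_{\kappa'}(\rho),
$$
with an overall sign independent of $\rho$. A non-trivial Möbius map cannot fix four points, so we may choose $\kappa$ with $\kappa'\neq\kappa$.

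Let $J(x)=\langle x\otimes\kappa,(\mathsf A-p)^*(x\otimes\kappa')\rangle$. Then
$$
r\propto(J-\ell_\kappa\ell_{\kappa'})(J+\ell_\kappa\ell_{\kappa'}),
$$
and each quadratic factor has two of the four roots. Polarising (19) gives $J=s_\kappa s_{\kappa'}\ell_\kappa\ell_{\kappa'}$ at each root. Hence $\Theta(\rho)=-1$ for exactly two roots, whatever the reformulation.

By (18) and (20),
$$
S_{n-1,m-1}+S_{n,m}\ge2d_{n,m}.
$$
Since $d_{n,m}=1+\sum_{i<n,\,j<m}S_{i,j}$ and every term is non-negative, it follows that
$$
d_{n+1,n+1}\ge2d_{n,n}+d_{n-1,n-1}.
$$
We have $d_{0,0}=1$, and the argument of Step 4 at the origin gives $d_{1,1}=3$. Induction now yields $d_{n,n}\ge(1+\sqrt2)^n$. This completes the proof of Proposition 3. ∎

## 8. Discussion

The symmetry and the families of biquadratics assumed in [1] are largely consequences of the factorisation itself. When the diagonal factors are irreducible, the two biquadratics necessarily come from an operator and its inverse. This places them in a common family $h_p$, and consistency follows by linear algebra.

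For autonomous equations of type Q, the only obstruction to integrability is the commutator of the two diagonal maps. It concerns the way quads are joined and does not affect the local normal form. By Step 1, the evolution of the non-integrable equations contracts no divisors, so their exponential growth is not caused by unconfined singularities. In this respect they resemble the map of Hietarinta and Viallet [15].

Two matters are not settled here. Proposition 1 excludes edge factors that are perfect squares, and so does not cover the degenerate equations dQ1\*–dQ4\* of [7]. Also, although Propositions 1 and 2 allow biquadratics with linear factors, Proposition 3 does not. We have not determined which autonomous versions of those equations are integrable.

## References

1. J. Atkinson and M. Nieszporski, Multi-quadratic quad equations: integrable cases from a factorised-discriminant hypothesis, arXiv:1204.0638.
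2. J. Atkinson, A multidimensionally consistent version of Hirota's discrete KdV equation, arXiv:1112.6205.
3. V. E. Adler, A. I. Bobenko and Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Commun. Math. Phys.* 233 (2003) 513–543.
4. V. E. Adler, A. I. Bobenko and Yu. B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, arXiv:0705.1663.
5. V. E. Adler, A. I. Bobenko and Yu. B. Suris, Geometry of Yang–Baxter maps: pencils of conics and quadrirational mappings, *Commun. Anal. Geom.* 12 (2004) 967–1007.
6. J. Atkinson, Idempotent biquadratics, Yang–Baxter maps and birational representations of Coxeter groups, arXiv:1301.4613.
7. P. Kassotakis and M. Nieszporski, Difference systems in bond and face variables and non-potential versions of discrete integrable systems, arXiv:1710.11111.
8. M. P. Kolesnikov, Multi-quadratic equations associated with KdV-type equations, arXiv:2611.14361.
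9. V. Dragović and K. Kukić, Discriminantly separable polynomials and quad-equations, arXiv:1303.6534.
10. F. R. Gantmacher, *The Theory of Matrices*, vol. 2, Chelsea, 1959, chapter XI.
11. W. V. D. Hodge and D. Pedoe, *Methods of Algebraic Geometry*, vol. II, Cambridge University Press, 1952, chapter XIII.
12. C. Viallet, Algebraic entropy for lattice equations, arXiv:math-ph/0609043.
13. R. G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, *Proc. R. Soc. A* 473 (2017) 20160831.
14. T. Mase, Exact calculation of degrees for lattice equations: a singularity approach, arXiv:2402.16206.
15. J. Hietarinta and C. Viallet, Singularity confinement and chaos in discrete systems, *Phys. Rev. Lett.* 81 (1998) 325–328.
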